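\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\D}{\mathbb{D}}

\title{Standard Charts for Smooth Synthetic Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In synthetic algebraic geometry, schemes are types, and smoothness is a lifting property against certain propositions. Cherubini, Ritter, Moeneclaey and Wärn proved that a scheme is smooth of dimension $k$ exactly when finitely many open subsets, each standard smooth of dimension $k$, cover it.

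  We give a short proof of this theorem from the axioms. A comparison of coefficients turns smoothness into one matrix identity, and the expansion of one determinant then produces all the charts. The argument needs no differential or projective modules, no ranks of matrices and no form of Nakayama's lemma, and it constructs the charts without Zariski-local choice. Freeness of tangent spaces is a consequence. We also recover the local form of étale and unramified schemes and the differential criteria for maps.
\end{abstract}

\tableofcontents

\section*{Introduction}

Synthetic algebraic geometry studies schemes in the internal language of the Zariski topos. In this language an affine scheme is just the set of solutions of finitely many polynomial equations over a base ring $R$, and every function on it is polynomial. In exchange, reasoning has to be constructive. The approach goes back to Kock \cite{kock} and Blechschmidt \cite{blechschmidt}. We use the version of Cherubini, Coquand and Hutzler \cite{foundation}, which is homotopy type theory with a commutative ring $R$ subject to the axioms below. Here $A$ ranges over finitely presented $R$-algebras, and $\Spec A$ is the set of $R$-algebra maps $A\to R$.

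\begin{axiom}[Locality]
  In $R$ we have $1\neq 0$, and an invertible sum has an invertible summand.
\end{axiom}

\begin{axiom}[Duality]
  Evaluation identifies $A$ with the algebra of all functions $\Spec A\to R$.
\end{axiom}

\begin{axiom}[Zariski-local choice]
  Given a family of inhabited types over $\Spec A$, there exist $f_1,\dots,f_n:A$ generating the unit ideal, such that the family has a section over each $D(f_i)=\{x\mid f_i(x)\text{ is invertible}\}$.
\end{axiom}

Cherubini, Ritter, Moeneclaey and Wärn \cite{source} introduced smooth, étale and unramified schemes in this setting. Their article culminates in the theorem that \emph{the smooth schemes of dimension $k$ are those with a finite open cover by standard smooth schemes of dimension $k$}. The difficulty lies in finding the cover: out of an arbitrary system of equations, one must locally select some which have independent differentials and imply all the others.

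The proof in \cite{source} first establishes a duality between finitely presented and finitely copresented modules, and relates both to infinitesimal disks. This leads to a criterion for smooth maps, which shows that tangent spaces are smooth, and an induction then shows that they are free. Equations are selected according to the rank of the Jacobian matrix. The remaining ones are removed by a block matrix computation, a further use of smoothness, and Nakayama's lemma.

The traditional counterpart of the theorem is proved by splitting the conormal sequence and using the local freeness of finite projective modules \cite[Tags 00TN and 00TA]{stacks}. The most elementary treatment we know is due to Johnson \cite{johnson}. It splits the conormal sequence, localizes at a prime ideal, selects equations by linear algebra over the residue field, applies Nakayama's lemma twice, and spreads the result out to a neighbourhood. To be used here, either argument would also have to be made constructive and connected to the synthetic definition of smoothness.

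\paragraph{Contribution and organization of the article.}
We find the cover in two steps. Let $P$ be a column of polynomials with smooth zero set, $I$ the ideal they generate, and $J$ their Jacobian matrix.
\begin{enumerate}[(1)]
\item Duality gives a polynomial matrix $H$ with $P\equiv JHP$ modulo $I^2$ (Proposition~\ref{criterion}). Hence $KP=P$ for some square matrix $K$ congruent to $JH$ modulo $I$.
\item Expanding $1=\det(K+(1-K))$ by rows gives one term for each subset of the equations. Where this term is invertible, these equations imply the others and have independent differentials (Proposition~\ref{charts}).
\end{enumerate}
So the equations are selected and shown to suffice by the same identity, and nothing has to be known beforehand about tangent spaces. Sections~\ref{sec-definitions} and~\ref{sec-linear} contain the definitions and preliminary lemmas. Section~\ref{sec-smooth} contains the two steps and the theorem (Theorem~\ref{main}). These three sections rely only on the axioms and on elementary properties of determinants. Section~\ref{sec-further} is not needed for the theorem. It derives the other characterizations announced in the abstract of \cite{source} by the same means.

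Several ingredients are borrowed. The definitions come from \cite{foundation,source}, and so, in substance, do the facts reproved in Sections~\ref{sec-definitions} and~\ref{sec-tangent}. The proof of Lemma~\ref{linear} adapts a comparison of coefficients used in \cite{source} to extend linear forms, and attributed there to Coquand. The congruence in (1) is the matrix form of the classical criterion that a first order thickening retracts onto the scheme \cite[Tag 00TL]{stacks}, and its sufficiency is Newton's method. For an idempotent matrix $K$, the expansion in (2) is a known way to prove that projective modules are locally free, which we recall from constructive algebra, see \cite{lombardi-quitte}. Our observation is that the relation $KP=P$ can replace idempotence, so that the expansion applies to the equations themselves rather than to the module $I/I^2$. We have not seen it used in this way before.

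\section{Smoothness and polynomial equations}
\label{sec-definitions}

This section recalls the notions we need and says what smoothness means for a system of equations. Existence always means mere existence. Vectors are columns unless stated otherwise, congruences are read entry by entry, and $(v)$ is the ideal generated by the entries of a vector $v$.

\subsection{Definitions}

For a vector $P=(P_1,\dots,P_l)$ of polynomials in $R[X_1,\dots,X_m]$, we put:
\[V(P)=\{x:R^m\mid P(x)=0\}=\Spec\big(R[X_1,\dots,X_m]/(P)\big)\]
Types of this form are the \emph{affine schemes}. We write $J_P$ for the $l\times m$ matrix $(\partial P_i/\partial X_j)$. For $x,h:R^m$ and an ideal $N$ of $R$ with $h\equiv 0$ modulo $N$, Taylor's formula reads:
\begin{equation}\label{taylor}
  P(x+h)\equiv P(x)+J_P(x)h \pmod{N^2}
\end{equation}

\begin{definition}
  A proposition is \emph{open} if, for some $r:R^n$, it is equivalent to $r$ having an invertible entry. A subtype $U\subseteq X$ is open if $x\in U$ is open for every $x:X$. A \emph{scheme} is a type covered by finitely many affine open subtypes.
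\end{definition}

Schemes are sets, since each of their points lies in a subtype which is a set.

\begin{definition}
  A proposition is \emph{closed dense} if it is equivalent to $N=0$ for a finitely generated nilpotent ideal $N$ of $R$. A type $X$ is \emph{formally smooth} if the map $X\to X^{N=0}$, sending a point to the constant function, is surjective for all such $N$. It is \emph{formally unramified} if these maps are embeddings, and \emph{formally étale} if both conditions hold. A map has one of these properties if all its fibers do. For schemes and maps between them we omit the word ``formally''.
\end{definition}

\subsection{Consequences of duality}

Duality says that every function $V(P)\to R$ is given by a polynomial, and that a polynomial vanishing on $V(P)$ lies in $(P)$. For $m=0$ it identifies the functions $(N=0)\to R$ with $R/N$, where $N$ is any finitely generated ideal. In particular, $N=0$ implies $r=0$ exactly when $r\in N$.

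\begin{lemma}\label{lifting}
  The scheme $V(P)\subseteq R^m$ is smooth if and only if, for every finitely generated nilpotent ideal $N$ and every $x:R^m$ with $P(x)\equiv 0$ modulo $N$, there exists $z\in V(P)$ with $z\equiv x$ modulo $N$.
\end{lemma}

\begin{proof}
  By duality, $V(P)^{N=0}$ is the set of zeros of $P$ in $(R/N)^m$, and the map from $V(P)$ to this set is reduction modulo $N$.
\end{proof}

\begin{lemma}\label{opens}
  Let $U\subseteq X$ be an open subtype.
  \begin{enumerate}[(a)]
  \item If $x:X$ and some closed dense proposition implies $x\in U$, then $x\in U$.
  \item For $g:U\to R$, the subtype $D(g)=\{x\in U\mid g(x)\text{ is invertible}\}$ is open in $X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) If $r:R^n$ is not zero, then $r=0$ implies $1=0$, so $1\in(r)$ by duality. With locality, this shows that $r$ has an invertible entry exactly when $r\neq0$. So open propositions are $\neg\neg$-stable. It also shows that closed dense propositions are not false, because nilpotent elements are not invertible. The claim follows.

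  (b) Fix $x:X$, and let $x\in U$ be equivalent to some $r_i$ being invertible. The proposition that $r_i$ is invertible is $\Spec R[1/r_i]$. By duality there are $a_i:R$ and an exponent $e_i$ such that $g(x)=a_i/r_i^{e_i}$ whenever it holds. Then $x\in D(g)$ is equivalent to some $a_ir_i$ being invertible.
\end{proof}

\subsection{Smoothness is Zariski local}

\begin{lemma}\label{local}
  Open subtypes of a formally smooth type are formally smooth. Conversely, a type covered by formally smooth open subtypes $U_1,\dots,U_n$ is formally smooth.
\end{lemma}

\begin{proof}
  Let $N$ be finitely generated and nilpotent. If $X$ is formally smooth and $U\subseteq X$ is open, a map $(N=0)\to U$ extends to a point of $X$, and this point lies in $U$ by Lemma~\ref{opens}(a).

  Conversely, let $\varphi:(N=0)\to X$. The ring $R/N$ is local, so any list generating its unit ideal contains a unit. Zariski-local choice on $\Spec R/N$ therefore gives a function $i:(N=0)\to\{1,\dots,n\}$ with $\varphi(p)\in U_{i(p)}$ for all $p$. The indicator functions of the $n$ fibers of $i$ are elements of $R/N$ with sum $1$, so one of them is invertible. Then $i$ is constant with some value $a$, so $\varphi$ lands in $U_a$ and extends to a point of $U_a$.
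\end{proof}

\section{Linear systems and tangent spaces}
\label{sec-linear}

We first show that a linear system over an algebra can be solved as soon as it can be solved at every point. Then we compute tangent spaces in coordinates, which the main theorem needs only in order to speak of dimension.

\subsection{Pointwise solvable linear systems}

\begin{lemma}\label{linear}
  Let $A$ be a finitely presented $R$-algebra, $M$ an $l\times n$ matrix over $A$, and $b:A^l$. The following are equivalent:
  \begin{enumerate}[(i)]
  \item There exists $h:A^n$ with $Mh=b$.
  \item For all $x:\Spec A$ there exists $h:R^n$ with $M(x)h=b(x)$.
  \item For all $x:\Spec A$ and all rows $\lambda:R^l$ with $\lambda M(x)=0$, we have $\lambda b(x)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Clearly (i) implies (ii) and (ii) implies (iii). Assume (iii), and let $\Lambda$ be a row of $l$ new variables. Then $\Lambda b$ vanishes on $\Spec\big(A[\Lambda]/(\Lambda M)\big)$. By duality, $\Lambda b=\Lambda M\,h(\Lambda)$ for some vector $h(\Lambda)$ over $A[\Lambda]$. The terms of degree one in $\Lambda$ give $b=M\,h(0)$.
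\end{proof}

\subsection{Tangent spaces in coordinates}
\label{sec-tangent}

Let $\D(n)=\{\epsilon:R^n\mid \epsilon_i\epsilon_j=0\text{ for all }i,j\}$. For $\epsilon:\D(n)$, the proposition $\epsilon=0$ is closed dense.

\begin{lemma}\label{disks}
  Let $x$ be a point of an affine open $V(P)$ of a scheme $X$. The maps $t:\D(n)\to X$ with $t(0)=x$ correspond bijectively to the lists $v_1,\dots,v_n$ in $\ker J_P(x)$, via $t(\epsilon)=x+\sum_i\epsilon_iv_i$.
\end{lemma}

\begin{proof}
  Such a map lands in $V(P)$ by Lemma~\ref{opens}(a). By duality, the functions $1,\epsilon_1,\dots,\epsilon_n$ form a basis of $R^{\D(n)}$. So a map $t:\D(n)\to R^m$ with $t(0)=x$ has the stated form for unique $v_i:R^m$. By \eqref{taylor} we have $P(t(\epsilon))=\sum_i\epsilon_iJ_P(x)v_i$, which vanishes for all $\epsilon$ exactly when each $J_P(x)v_i$ is zero.
\end{proof}

\begin{definition}
  The \emph{tangent space} $T_x(X)$ of a scheme $X$ at $x$ consists of the maps $t:\D(1)\to X$ with $t(0)=x$. Its operations are $(rt)(\epsilon)=t(r\epsilon)$ and $(t+t')(\epsilon)=\psi(\epsilon,\epsilon)$, where $\psi:\D(2)\to X$ is the unique map restricting to $t$ and $t'$ on the two axes. A smooth scheme has \emph{dimension $k$} if each of its tangent spaces is free of rank $k$.
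\end{definition}

Lemma~\ref{disks} shows that $\psi$ exists and is unique, and that these operations correspond to the usual ones on vectors. So for every affine open $V(P)$ containing $x$ we have an isomorphism of $R$-modules:
\begin{equation}\label{tangent}
  T_x(X)\cong\ker J_P(x)
\end{equation}

\section{Smooth schemes}
\label{sec-smooth}

We now carry out the two steps described in the introduction. Throughout this section, $P$ is a vector of $l$ polynomials in $B=R[X_1,\dots,X_m]$, and we write $I=(P)$ and $J=J_P$.

\subsection{A matrix criterion for smoothness}

\begin{proposition}\label{criterion}
  The scheme $V(P)$ is smooth if and only if there exists an $m\times l$ matrix $H$ over $B$ such that:
  \begin{equation}\label{identity}
    P\equiv JHP\pmod{I^2}
  \end{equation}
\end{proposition}

\begin{proof}
  Assume $V(P)$ is smooth. We view \eqref{identity} as a linear system over $B/I^2$ whose unknowns are the entries of $H$. By Lemma~\ref{linear} it suffices to solve it at each point of $\Spec B/I^2$, that is, at each $x:R^m$ for which the ideal $N=(P(x))$ has square zero. Lemma~\ref{lifting} gives $z\in V(P)$ with $z\equiv x$ modulo $N$. This means $z=x-H_0P(x)$ for some matrix $H_0$ over $R$, and by \eqref{taylor}:
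  \[0=P(z)=P(x)-J(x)H_0P(x)\]
  So $H_0$ is a solution at $x$.

  Conversely, assume \eqref{identity}, and let $P(x)\equiv0$ modulo a nilpotent ideal $N$. The point $x'=x-H(x)P(x)$ is congruent to $x$ modulo $N$, and $P(x')\equiv 0$ modulo $N^2$ by \eqref{taylor} and \eqref{identity}. Repeating this with $N^2,N^4,\dots$, we reach a zero of $P$ after finitely many steps, and Lemma~\ref{lifting} applies.
\end{proof}

\subsection{Standard smooth schemes}

\begin{definition}
  A scheme is \emph{standard smooth of dimension $k$} if it is of the form $V(P)$, where $m=l+k$ and the determinant of the first $l$ columns of $J$ is invertible in $B/I$. For $k=0$ it is called \emph{standard étale}.
\end{definition}

\begin{lemma}\label{standard}
  If $V(P)$ is standard smooth of dimension $k$, then it is smooth and its tangent spaces are free of rank $k$.
\end{lemma}

\begin{proof}
  Write $J=(J'\ J'')$ with $J'$ square and invertible modulo $I$. Then there is $H$ with $JH\equiv 1$ modulo $I$, which implies \eqref{identity}. For $x\in V(P)$, the map $w\mapsto(-J'(x)^{-1}J''(x)w,\,w)$ is an isomorphism $R^k\to\ker J(x)$, and we conclude by \eqref{tangent}.
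\end{proof}

\subsection{Smooth schemes have standard charts}

\begin{proposition}\label{charts}
  If $V(P)$ is smooth, then it is covered by finitely many standard smooth subsets of the form $D(g)$ with $g:B$.
\end{proposition}

\begin{proof}
  Take $H$ as in Proposition~\ref{criterion}. The entries of $P-JHP$ lie in $I^2$, so $P-JHP=EP$ for a matrix $E$ with entries in $I$. The $l\times l$ matrix $K=JH+E$ satisfies:
  \[KP=P\qquad\text{and}\qquad K\equiv JH\pmod I\]
  For a decidable subset $S\subseteq\{1,\dots,l\}$, let $M_S$ be the matrix whose $i$-th row is taken from $K$ if $i\in S$, and from $1-K$ otherwise. Put $d_S=\det M_S$. Since the determinant is additive in each row, we have:
  \begin{equation}\label{sum}
    \sum_S d_S=\det\big(K+(1-K)\big)=1
  \end{equation}
  The $i$-th entry of $M_SP$ is $P_i$ if $i\in S$, and $0$ otherwise. Multiplying by the adjugate of $M_S$ and writing $P_S=(P_i)_{i\in S}$, we get:
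  \begin{equation}\label{redundant}
    d_SP_j\in(P_S)\qquad\text{for all }j
  \end{equation}
  For each set $C$ of $|S|$ columns, let $\Delta_{S,C}$ be the minor of $J$ with rows $S$ and columns $C$, the empty minor being $1$. We show that the polynomials $g=d_S\Delta_{S,C}$ are as required.

  \emph{The subsets $D(g)$ cover $V(P)$.} Let $x\in V(P)$. By \eqref{sum} and locality, some $d_S(x)$ is invertible. For $i\in S$, the $i$-th row of $M_S(x)$ is $w_iH(x)$, where $w_i$ is the $i$-th row of $J(x)$. If we keep $H(x)$ and the other rows fixed, the determinant is an alternating multilinear function of $(w_i)_{i\in S}$. Hence $d_S(x)$ is a linear combination of the minors $\Delta_{S,C}(x)$, and by locality one of these is invertible too.

  \emph{Each $D(g)$ is standard smooth.} By \eqref{redundant}, any $x:R^m$ with $P_S(x)=0$ and $g(x)$ invertible satisfies $P(x)=0$. So, with one more variable $Z$, the map $x\mapsto(x,g(x)^{-1})$ is a bijection:
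  \[D(g)\cong V(P_S,\ Zg-1)\subseteq R^{m+1}\]
  The Jacobian matrix of these $|S|+1$ equations with respect to $(X_j)_{j\in C}$ and $Z$ is block triangular with determinant $\Delta_{S,C}\,g$. This divides $g^2$, so it is invertible modulo $Zg-1$. Listing these variables first, we see that $D(g)$ is standard smooth of dimension $m-|S|$.
\end{proof}

\begin{theorem}\label{main}
  Let $X$ be a scheme and $k$ a natural number.
  \begin{enumerate}[(a)]
  \item $X$ is smooth if and only if it is covered by finitely many standard smooth open subsets. In that case all its tangent spaces are finite free.
  \item $X$ is smooth of dimension $k$ if and only if it is covered by finitely many open subsets which are standard smooth of dimension $k$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose $X$ has a finite open cover by standard smooth schemes $U_a$ of dimensions $k_a$. Then $X$ is smooth by Lemmas~\ref{standard} and~\ref{local}, and $T_x(X)\cong R^{k_a}$ for $x\in U_a$ by Lemma~\ref{standard} and \eqref{tangent}.

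  Conversely, suppose $X$ is smooth. The members of a finite affine open cover are smooth by Lemma~\ref{local}. Applying Proposition~\ref{charts} to each of them gives a finite cover by standard smooth subsets $U_a$, which are open in $X$ by Lemma~\ref{opens}(b).

  If moreover $X$ has dimension $k$, any point of $U_a$ gives $R^{k_a}\cong R^k$, hence $k_a=k$ because $1\neq0$ in $R$. So the $U_a$ with $k_a\neq k$ are empty. Since equality of natural numbers is decidable, we can discard them.
\end{proof}

\begin{remark}
  Zariski-local choice has been used only once, in the second half of Lemma~\ref{local}. So the existence of standard charts and the freeness of tangent spaces follow from locality and duality alone.
\end{remark}

\begin{remark}
  Johnson describes the smooth locus of a traditional affine scheme using the minors $\Delta_{S,C}$ and the ideal quotients $((P_S):I)$ \cite[Theorem 2]{johnson}. By \eqref{sum} and \eqref{redundant}, the $d_S$ are explicit elements of these ideal quotients with sum $1$.
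\end{remark}

\section{Unramified schemes, étale schemes and maps}
\label{sec-further}

In this section we obtain the remaining characterizations of \cite{source}. None of them was used above.

\subsection{Unramified and étale schemes have standard charts}

\begin{definition}
  A scheme is \emph{standard unramified} if it is of the form $V(P)\subseteq R^m$, where $P$ has at least $m$ entries and the determinant of the first $m$ rows of $J_P$ is invertible modulo $(P)$.
\end{definition}

\begin{proposition}\label{unramified}
  For a scheme $X$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $X$ is unramified.
  \item All tangent spaces of $X$ are zero.
  \item $X$ is covered by finitely many standard unramified open subsets.
  \end{enumerate}
\end{proposition}

\begin{proof}
  As $X$ is a set, (i) says that two points are equal as soon as a closed dense proposition implies their equality.

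  (i) implies (ii). For $t:T_x(X)$ and $\epsilon:\D(1)$, the proposition $\epsilon=0$ implies $t(\epsilon)=x$. So $t$ is constant.

  (ii) implies (iii). By \eqref{tangent} and Lemma~\ref{opens}(b) we may assume $X=V(P)\subseteq R^m$, with $\ker J_P(x)=0$ for all $x:X$. Then condition (iii) of Lemma~\ref{linear} holds for the transpose of $J_P$ and any right-hand side. So there is $H$ with $HJ_P\equiv1$ modulo $(P)$. By the Cauchy--Binet formula and locality, $X$ is covered by the $D(\Delta_S)$, where $\Delta_S$ is the determinant of a set $S$ of $m$ rows of $J_P$. Now $D(\Delta_S)\cong V(P,Z\Delta_S-1)$ is standard unramified, since the equations $P_S$ and $Z\Delta_S-1$ have Jacobian determinant $\Delta_S^2$.

  (iii) implies (i). Suppose $N=0$ implies $x=y$, with $N$ finitely generated and nilpotent. A standard unramified open $V(P)$ containing $x$ also contains $y$ by Lemma~\ref{opens}(a), and the ideal $L=(y-x)$ is contained in $N$ by duality. By \eqref{taylor} we have $J_P(x)(y-x)\equiv0$ modulo $L^2$. As $J_P(x)$ has a left inverse, $L=L^2$. Since $L$ is nilpotent, it is zero.
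\end{proof}

\begin{corollary}
  The étale schemes are exactly the schemes covered by finitely many standard étale open subsets.
\end{corollary}

\begin{proof}
  By Proposition~\ref{unramified}, this is the case $k=0$ of Theorem~\ref{main}(b).
\end{proof}

\subsection{Differentials of maps between schemes}

Here we use two general facts from \cite[Sections 4 and 5]{foundation}: every open subset of an affine scheme is a finite union of subsets $D(g)$, and the fibers of a map between schemes are schemes.

For a map $f:X\to Y$ between schemes, the \emph{differential} $df_x:T_x(X)\to T_{f(x)}(Y)$ sends $t$ to $f\circ t$. By the first fact and Lemma~\ref{opens}(b), there are affine opens $V(P)$ around $x$ and $V(Q)$ around $f(x)$ such that $f$ maps $V(P)$ into $V(Q)$. By duality, $f$ is given there by a vector $F$ of polynomials. Under \eqref{tangent}, the map $df_x$ is multiplication by $J_F(x)$, by \eqref{taylor}. In particular it is linear.

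\begin{proposition}
  Let $f:X\to Y$ be a map between schemes.
  \begin{enumerate}[(a)]
  \item $f$ is unramified if and only if every $df_x$ is injective.
  \item If $f$ is smooth, then every $df_x$ is surjective. The converse holds when $X$ is smooth.
  \item If $f$ is étale, then every $df_x$ is bijective. The converse holds when $X$ is smooth.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Part (c) follows from (a) and (b). For (a) and the first half of (b) we argue as in \cite{source}.

  (a) The tangent vectors at $x$ to the fiber of $f$ through $x$ are the $t:T_x(X)$ with $f\circ t$ constant, that is, the elements of $\ker df_x$. Apply Proposition~\ref{unramified} to the fibers.

  (b) Let $f$ be smooth and $v:T_{f(x)}(Y)$. For each $\epsilon:\D(1)$, smoothness of the fiber over $v(\epsilon)$ gives a point $w$ of this fiber such that $\epsilon=0$ implies $w=x$. Zariski-local choice selects such points on an open subset containing $0$, which is all of $\D(1)$ by Lemma~\ref{opens}(a). This gives a preimage of $v$.

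  Conversely, assume $X$ is smooth and all differentials are surjective. Let $y:Y$, let $N$ be finitely generated and nilpotent, and let $\varphi$ be a map from $N=0$ to the fiber over $y$. Extend $\varphi$ to a point $x:X$ and choose $P$, $Q$, $F$ as above, with $V(Q)\subseteq R^n$. Since $N=0$ implies $f(x)=y$, we have $y\in V(Q)$ by Lemma~\ref{opens}(a), and $F(x)\equiv y$ modulo $N$ by duality. It suffices to find $x'\in V(P)$ such that:
  \[x'\equiv x\pmod N\qquad\text{and}\qquad F(x')\equiv y\pmod{N^2}\]
  Indeed, repeating this step with $N^2,N^4,\dots$ yields a point of the fiber which is congruent to $x$ modulo $N$, and therefore extends $\varphi$.

  Put $G=J_Q(F(x))$ and $A=R[U_1,\dots,U_n]/(GU)$, so that $\Spec A=\ker G$. Surjectivity of $df_x$ says that the linear system
  \[J_P(x)h=0,\qquad J_F(x)h=U\]
  has a solution at every point of $\Spec A$. By Lemma~\ref{linear}, some vector of polynomials $h(U)$ solves it modulo $(GU)$. As $h(0)$ solves the homogeneous system, we may subtract it and assume $h(0)=0$.

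  Now let $u=y-F(x)$. Both $u$ and $h(u)$ vanish modulo $N$. From $Q(y)=Q(F(x))=0$ and \eqref{taylor} we get $Gu\equiv0$ modulo $N^2$. Hence $J_P(x)h(u)\equiv 0$ and $J_F(x)h(u)\equiv u$ modulo $N^2$, and \eqref{taylor} gives:
  \[P(x+h(u))\equiv0\qquad\text{and}\qquad F(x+h(u))\equiv y\pmod{N^2}\]
  The scheme $V(P)$ is smooth by Lemma~\ref{local}. So Lemma~\ref{lifting} provides $x'\in V(P)$ congruent to $x+h(u)$ modulo $N^2$, and this point is as required.
\end{proof}

\end{document}
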